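\documentclass[twoside]{amsart}

\usepackage{lmodern}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{corollary}[theorem]{\sc Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\sc Definition}
\newtheorem{example}[theorem]{\sc Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\sc Remark}

\newcommand{\K}{\Bbbk}
\newcommand{\F}{\mathcal{F}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cop}{\mathrm{cop}}

\begin{document}

\title{On the classical quotient ring of a noetherian Hopf algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By the Structure Theorem for Hopf modules, a finite-dimensional Hopf algebra is Frobenius. The expected counterpart for a noetherian Hopf algebra is that it has a quasi-Frobenius classical quotient ring. We prove this for every noetherian Hopf algebra of finite Gelfand-Kirillov dimension and, more generally, for every one that is amenable as an algebra. The base field is arbitrary, and no polynomial identity, residual finiteness or homological condition is assumed. The result extends to noetherian amenable coideal subalgebras. Our tool is an inequality for subspaces with zero product, valid in every weakly finite Hopf algebra with bijective antipode, which we derive from the invertibility of the unit in the Structure Theorem. On the way we obtain the Donoho-Stark uncertainty principle for all finite-dimensional Hopf algebras, the existence of F{\o}lner subcoalgebras in the amenable case, and a faithful rank function.
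\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $H$ be a Hopf algebra over a field $\K$. When $H$ is finite-dimensional, Larson and Sweedler \cite{LS} deduced from the Structure Theorem for Hopf modules that $H$ has a one-dimensional space of left integrals and is a Frobenius algebra. An infinite-dimensional Hopf algebra contains no non-zero integral, but one expects self-injectivity to reappear once the regular elements are inverted:
\begin{quote}
\emph{Does every noetherian Hopf algebra have a quasi-Frobenius classical quotient ring?}
\end{quote}
This is one of the problems surrounding the Brown-Goodearl question on Gorenstein properties (cf. \cite{BG}, \cite{WZ} and the surveys \cite{Br}, \cite{Go}). Even the existence of the quotient ring is at issue, since a noetherian ring need not satisfy the Ore condition.

In 2003, Wu and Zhang \cite{WZ} gave a positive answer for affine PI Hopf algebras. They established the Auslander-Gorenstein and Cohen-Macaulay properties, which yield a quasi-Frobenius quotient ring whenever they are available (cf. \cite{ASZ}). In 2021, Skryabin \cite[Theorem 5.5]{Sk2} treated all residually finite-dimensional noetherian Hopf algebras by letting the finite dual act. His method needs many finite-dimensional modules, and already in Gelfand-Kirillov (GK) dimension two there may be too few of them (Example \ref{ex:weyl}). In 2026, Sciandra \cite{Sc} proved that the antipode of a noetherian Hopf algebra is bijective, and Zhao and Zhou \cite{ZZ} studied GK-homogeneity and minimal prime factors of these algebras. GK-homogeneity is the traditional route to an artinian quotient ring in finite GK dimension (cf. \cite[Chapter 5]{KL}). It does not imply self-injectivity, since every finite-dimensional algebra is GK-homogeneous.

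Our main result (Theorem \ref{th:main}) is that \emph{the answer is positive for every noetherian Hopf algebra of finite GK dimension and, more generally, for every amenable one}. Amenability is a condition on the underlying algebra alone. It follows from subexponential growth, it holds for all noetherian group algebras, and it holds whenever $H$ remains noetherian after tensoring with division algebras. We do not know whether every noetherian Hopf algebra is amenable, and we do not settle the question without this hypothesis.

One classical map in our proof can be described through the form of the Structure Theorem that Saracco used for quasi-bialgebras in \cite{Sa}. There the coinvariants of $M$ give way to the quotient $M/MH^+$, and everything is extracted from the invertibility of the unit $M\to M/MH^+\otimes H$ at one free object. Our map is the unit at the free Hopf module $F\otimes H$ on a comodule $F$. The unit moves any subspace $Z\subseteq F$ to a free $H$-module of rank $\dim Z$. If $Z$ is the largest solution of a suitable extremal problem, a count of ranks shows that it has not moved at all, so that it is a subcomodule. Inequalities for arbitrary subspaces are thereby reduced to the case of coideals, where they are easy.

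Several other ingredients have a history. Extremal subspaces are the first step of a Harder-Narasimhan filtration. The combination of an extremal ratio with weak finiteness goes back to Skryabin \cite{Sk1}. Ranks defined by F{\o}lner subspaces were studied by Elek \cite{El} for group algebras and by Kyed and Thom \cite{KT} for compact quantum groups of Kac type. The use of a left-right symmetric dimension to verify Small's criterion is modelled on \cite[Chapter 5]{KL}.

Here is the plan of the paper.

Section \ref{sec:prel} fixes the notation, describes the unit at free Hopf modules and recalls a theorem on spaces of matrices.

Section \ref{sec:density} does not involve the noetherian condition. In \ref{ss:extremal} we prove that the largest extremal subspace is a subcomodule. In \ref{ss:orth} we introduce the density of a subspace and prove the basic inequality (Theorem \ref{th:orth}), which contains an uncertainty principle. In \ref{ss:rank} we show that, for amenable algebras, the density is a rank function.

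In Section \ref{sec:noeth} we construct the quotient ring, for coideal subalgebras as well as for Hopf algebras. We then relate the construction to classical results and, in \ref{ss:scope}, discuss the scope of the amenability hypothesis.

\section{Preliminaries}\label{sec:prel}

Vector spaces, dimensions and unadorned tensor products are over an arbitrary field $\K$. Throughout, $H$ is a Hopf algebra with comultiplication $\Delta(h)=h_1\otimes h_2$, counit $\varepsilon$, antipode $S$ and augmentation ideal $H^+$. Comodules are right $H$-comodules, with coaction $v\mapsto v_0\otimes v_1$. The coaction on a tensor product is $v\otimes w\mapsto v_0\otimes w_0\otimes v_1w_1$. The dual of a finite-dimensional comodule $V$ is a comodule via
\begin{equation}\label{eq:dual}
\varphi_0(v)\,\varphi_1=\varphi(v_0)\,S(v_1)\qquad(\varphi\in V^*,\ v\in V).
\end{equation}
If $S$ is bijective, then $H^{\op}$ and $H^{\cop}$ are Hopf algebras with antipode $S^{-1}$. The comodules of $H^{\op}$ are those of $H$, with the order of tensor factors reversed.

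A ring is \textbf{weakly finite} if $XY=1$ implies $YX=1$ for square matrices over it. Equivalently, every split injection between free modules of the same finite rank is bijective. This condition is left-right symmetric and holds in every left or right noetherian ring. When no side is specified, `noetherian' and `artinian' refer to both sides. A ring is \textbf{quasi-Frobenius} if it is artinian and self-injective.

A \textbf{right coideal} is a subspace $W\subseteq H$ with $\Delta(W)\subseteq W\otimes H$. A \textbf{right coideal subalgebra} is a subalgebra $A\subseteq H$ that is a right coideal; the main example is $A=H$. We write $\F(A)$ for the set of non-zero finite-dimensional right coideals contained in $A$. Every finite-dimensional subspace of $A$ lies in a member of $\F(A)$, and a product of right coideals is a right coideal.

\begin{lemma}\label{lem:unit}
If $L\subseteq H$ is a non-zero right coideal, then $LH=H$. If $S$ is bijective, then also $HL=H$.
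\end{lemma}

\begin{proof}
Since $x=\varepsilon(x_1)x_2$, the counit does not vanish on $L$. Choose $x\in L$ with $\varepsilon(x)=1$. Then $1=x_1S(x_2)\in LH$ and, for bijective $S$, $1=S^{-1}(x_2)x_1\in HL$.
\end{proof}

\subsection{The unit at a free Hopf module}

The functor $M\mapsto\overline{M}:=M/MH^+$ from right Hopf modules to vector spaces is left adjoint to $-\otimes H$. The Structure Theorem says that its unit $m\mapsto\overline{m_0}\otimes m_1$ is invertible (see \cite[Section 3]{Sa} for the version over quasi-bialgebras and its converse). Given a comodule $F$, consider the Hopf module $F\otimes H$ with the diagonal coaction and the action on the second factor. Then $\overline{F\otimes H}\cong F$ and the unit becomes the right $H$-linear map
\[
\eta_F\colon F\otimes H\longrightarrow F\otimes H,\qquad f\otimes h\longmapsto f_0\otimes f_1h,
\]
whose inverse is $f\otimes h\mapsto f_0\otimes S(f_1)h$. We define the \textbf{translate} of a subspace $Z\subseteq F$ to be
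\[
Z^\eta:=\eta_F(Z\otimes H).
\]
For a vector space $U$ and a subspace $P\subseteq U\otimes H$, the \textbf{coefficient space} $\cf(P)\subseteq U$ is the span of all $(U\otimes\varphi)(P)$ with $\varphi\in H^*$. For every linear map $T\colon U\to U'$ we have
\begin{equation}\label{eq:cf}
\cf\big((T\otimes H)(P)\big)=T(\cf(P)).
\end{equation}

\begin{lemma}\label{lem:translate}
Let $m\colon F\otimes V\to Y$ be a morphism of finite-dimensional comodules. Write $m_v(f)=fv:=m(f\otimes v)$ and, for a subspace $Z\subseteq F$, $ZV:=m(Z\otimes V)$. Then:
\begin{itemize}
\item[(1)] $Z^\eta$ is a direct summand of the right $H$-module $F\otimes H$, and it is free of rank $\dim Z$;
\item[(2)] $\cf(Z^\eta)$ is the subcomodule generated by $Z$;
\item[(3)] $(m_v\otimes H)(Z^\eta)\subseteq(ZV)^\eta$ for every $v\in V$.
\end{itemize}
\end{lemma}

\begin{proof}
Statement (1) holds because $\eta_F$ is an automorphism. The space $\cf(Z^\eta)$ is spanned by the elements $z_0\varphi(z_1)$ with $z\in Z$ and $\varphi\in H^*$, whence (2). For (3), colinearity of $m$ gives
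\[
z_0v\otimes z_1h=z_0v_0\otimes z_1v_1S(v_2)h=\eta_Y\big(zv_0\otimes S(v_1)h\big).\qedhere
\]
\end{proof}

\subsection{Spaces of matrices}

We need the following linear analogue of Hall's marriage theorem. Let $\mathcal{D}$ be the free skew field over $\K$ on variables $x_1,x_2,\dots$.

\begin{theorem}\label{th:hall}\emph{(\cite[Theorem 1]{FR}, \cite[Theorem 1.5 and Corollary 1.7]{IQS})}
Let $B_1,\dots,B_n\colon U\to U'$ be linear maps of finite-dimensional spaces such that $\dim\sum_iB_i(L)\geq\dim L$ for every subspace $L\subseteq U$. Then:
\begin{itemize}
\item[(1)] there are $e\geq1$ and $T_1,\dots,T_n\in M_e(\K)$ such that the map $\sum_iB_i\otimes T_i\colon U\otimes\K^e\to U'\otimes\K^e$ is injective;
\item[(2)] the map $\sum_iB_i\otimes x_i\colon U\otimes\mathcal{D}\to U'\otimes\mathcal{D}$ is injective.
\end{itemize}
\end{theorem}

This is usually stated for $\dim U=\dim U'$. To reduce to that case, choose $U''$ with $\dim(U\oplus U'')=\dim U'$, extend the $B_i$ by zero, and adjoin a basis of the maps $U\oplus U''\to U'$ that vanish on $U$. The hypothesis persists, and the resulting bijections restrict to the required injections.

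\section{The density for Hopf algebras}\label{sec:density}

In this section we measure a subspace of $H$ by the proportion of a finite-dimensional right coideal that it can occupy. Theorem \ref{th:orth} bounds these proportions for subspaces with zero product. Theorem \ref{th:rank} shows that, in the amenable case, the bound is attained by annihilators.

\subsection{Extremal subspaces and the Structure Theorem}\label{ss:extremal}

\begin{definition}
Let $m\colon F\otimes V\to Y$ be a linear map of finite-dimensional spaces with $F\neq0$, and put
\[
c:=\min_{0\neq Z\subseteq F}\frac{\dim m(Z\otimes V)}{\dim Z}.
\]
A subspace $Z\subseteq F$ is \textbf{extremal} if $\dim m(Z\otimes V)=c\dim Z$. Extremal subspaces of $F$ for a map $V\otimes F\to Y$ are defined in the same way.
\end{definition}

\begin{theorem}\label{th:extremal}
Let $H$ be weakly finite and let $m\colon F\otimes V\to Y$ be a morphism of finite-dimensional comodules, $F\neq0$. Then $F$ has a largest extremal subspace, and it is a non-zero subcomodule. If $S$ is bijective, the same holds for a morphism $V\otimes F\to Y$.
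\end{theorem}

\begin{proof}
The last claim follows from the first one applied to $H^{\op}$. We use the notation of Lemma \ref{lem:translate}. If $Z$ and $Z'$ are extremal, then
\[
\dim(Z+Z')V\leq\dim ZV+\dim Z'V-\dim(Z\cap Z')V\leq c\dim(Z+Z').
\]
Hence there is a largest extremal subspace $Z$, and $Z\neq0$. Set
\[
\widetilde{Z}:=\cf(Z^\eta)\qquad\text{and}\qquad\widetilde{Y}:=\cf\big((ZV)^\eta\big).
\]
By Lemma \ref{lem:translate}(2), it suffices to prove that $\widetilde{Z}$ is extremal. By Lemma \ref{lem:translate}(3) and \eqref{eq:cf} we have $\widetilde{Z}V\subseteq\widetilde{Y}$. So it is enough to show that
\begin{equation}\label{eq:goal}
\dim\widetilde{Y}=c\dim\widetilde{Z}.
\end{equation}
If $c=0$, then $ZV=0$ and \eqref{eq:goal} is clear. Otherwise write $c=a/b$ with positive integers $a,b$.

Let $\mathcal{B}_{a,b}$ be the space of linear maps $F^a\to Y^b$ given by $b\times a$ matrices with entries of the form $m_v$, $v\in V$. Take a subspace $L\subseteq F^a$ and let $L_0\subseteq F$ be the span of the coordinates of its elements. The images of $L$ under $\mathcal{B}_{a,b}$ span $(L_0V)^b$, and
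\[
\dim(L_0V)^b\geq bc\dim L_0=a\dim L_0\geq\dim L.
\]
By Theorem \ref{th:hall}(1), some $\mathcal{B}_{ae,be}$ contains an injective map. Replacing $(a,b)$ by $(ae,be)$, we fix an injective $T\in\mathcal{B}_{a,b}$.

The map $T\otimes H$ is a split injection of right $H$-modules, and $(Z^\eta)^a$ is a direct summand of its domain. By Lemma \ref{lem:translate}(3), it therefore restricts to a split injection
\[
(Z^\eta)^a\longrightarrow\big((ZV)^\eta\big)^b.
\]
Both modules are free of rank $a\dim Z=b\dim ZV$. Since $H$ is weakly finite, this map is onto. Taking coefficient spaces and using \eqref{eq:cf}, we find $T(\widetilde{Z}^a)=\widetilde{Y}^b$. As $T$ is injective, $a\dim\widetilde{Z}=b\dim\widetilde{Y}$, which is \eqref{eq:goal}.
\end{proof}

\begin{remark}
Weak finiteness cannot be omitted. Let $F$ be the group algebra of a group of order two, with $\operatorname{char}\K\neq2$. By \cite[Corollary 1.5]{Sk3}, with multiplication and comultiplication reversed, $F$ is a Hopf subalgebra of a Hopf algebra containing a finite-dimensional subcoalgebra $V$ such that $FV=V$ and $V$ is not free over $F$. For the multiplication $F\otimes V\to V$, the largest extremal subspace is spanned by a primitive idempotent of $F$. It is not a right coideal.
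\end{remark}

\subsection{The density and the orthogonality inequality}\label{ss:orth}

\emph{For the rest of Section \ref{sec:density}, $H$ is weakly finite with bijective antipode and $A\subseteq H$ is a right coideal subalgebra.} The pair $A^{\op}\subseteq H^{\op}$ satisfies the same assumptions, and $\F(A^{\op})=\F(A)$. Elements of $A^q$ are regarded as rows or as columns, according to the context.

\begin{definition}
The \textbf{density} of a subspace $N\subseteq A^q$ is
\[
d(N):=\sup_{F\in\F(A)}\frac{\dim(N\cap F^q)}{\dim F}\in[0,q].
\]
\end{definition}

Note that $d(N)>0$ whenever $N\neq0$. Note also that the definition does not refer to a side: this will be essential for two-sided ideals.

\begin{theorem}\label{th:orth}\emph{(Orthogonality inequality)}
Let $W,F\in\F(A)$. If $L\subseteq W^q$ is a space of rows and $N\subseteq F^q$ is a space of columns with $LN=0$, then
\begin{equation}\label{eq:orth}
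\frac{\dim L}{\dim W}+\frac{\dim N}{\dim F}\leq q.
\end{equation}
Consequently, $d(L)+d(N)\leq q$ for all subspaces $L,N\subseteq A^q$ with $LN=0$.
\end{theorem}

\begin{proof}
Assume first that $q=1$. Put $Y:=WF$ and consider
\[
m\colon Y^*\otimes W\longrightarrow F^*,\qquad m(\varphi\otimes w)(f):=\varphi(wf).
\]
This is a morphism of comodules, because by \eqref{eq:dual}
\[
\varphi_0(w_0f)\,\varphi_1w_1=\varphi(w_0f_0)\,S(f_1)S(w_1)w_2=\varphi(wf_0)\,S(f_1).
\]
For a subspace $Z\subseteq W$, the common kernel of the functionals in $m(Y^*\otimes Z)$ is $\{f\in F\mid Zf=0\}$. Hence
\begin{equation}\label{eq:codim}
\dim m(Y^*\otimes Z)=\dim F-\dim\{f\in F\mid Zf=0\}.
\end{equation}
By Theorem \ref{th:extremal}, the largest extremal subspace $Z\subseteq W$ is a non-zero right coideal. By Lemma \ref{lem:unit}, $Zf=0$ forces $f=0$. Therefore
\[
c=\frac{\dim F}{\dim Z}\geq\frac{\dim F}{\dim W}.
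\]
Applying \eqref{eq:codim} to $L$, we get $\dim F-\dim N\geq\dim m(Y^*\otimes L)\geq c\dim L$. This proves \eqref{eq:orth} for $q=1$.

For arbitrary $q$ and $1\leq i\leq q$, set
\begin{gather*}
L_i:=\{u_i\mid u\in L,\ u_j=0\text{ for all }j<i\}\subseteq W,\\
N_i:=\{v_i\mid v\in N,\ v_j=0\text{ for all }j>i\}\subseteq F,
\end{gather*}
where the subscripts denote coordinates. Then $L_iN_i=0$, $\sum_i\dim L_i=\dim L$ and $\sum_i\dim N_i=\dim N$. Adding the $q$ resulting inequalities gives \eqref{eq:orth}. The last assertion follows by applying \eqref{eq:orth} to $L\cap W^q$ and $N\cap F^q$ and taking suprema.
\end{proof}

\begin{corollary}\label{cor:DS}\emph{(Uncertainty principle)}
Let $0\neq x\in H$ and let $W_x$ be the right coideal generated by $x$. Then
\[
\dim W_x\cdot\dim(xF)\geq\dim F\qquad\text{for all }F\in\F(H).
\]
In particular, $\dim W_x\cdot\dim(xH)\geq\dim H$ in every finite-dimensional Hopf algebra over any field.
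\end{corollary}

\begin{proof}
Use \eqref{eq:orth} with $W=W_x$, $L=\K x$ and $N=\{f\in F\mid xf=0\}$.
\end{proof}

For a group algebra, $\dim W_x$ is the size of the support of $x$. Thus Corollary \ref{cor:DS} contains the inequality of Donoho and Stark \cite{DS} and its version for finite group algebras over arbitrary fields \cite{BWZ}. For finite-dimensional Kac algebras it is known by analytic methods (cf. \cite{JLW}). Here no semisimplicity or positivity is needed.

\subsection{Amenability and the rank function}\label{ss:rank}

\begin{definition}
An algebra $A$ is \textbf{left amenable} if, for every finite-dimensional subspace $C\subseteq A$ containing $1$ and every $t>0$, there is a non-zero finite-dimensional subspace $J\subseteq A$ with
\begin{equation}\label{eq:folner}
\dim CJ\leq(1+t)\dim J.
\end{equation}
It is \textbf{right amenable} if $A^{\op}$ is left amenable, and \textbf{amenable} if both conditions hold.
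\end{definition}

If \eqref{eq:folner} fails for all $J=C^n$, then $\dim C^n$ grows exponentially. Hence an algebra whose finitely generated subalgebras have subexponential growth is amenable. In particular, so is every algebra of finite GK dimension.

Bartholdi \cite{Ba3} recently proved that in a cocommutative Hopf algebra the subspace $J$ can be replaced by a subcoalgebra. The next proposition obtains the same conclusion under our standing assumptions.

\begin{proposition}\label{prop:folner}
If $A$ is left amenable, then $J$ in \eqref{eq:folner} can be chosen in $\F(A)$. If $A=H$, it can be chosen to be a subcoalgebra.
\end{proposition}

\begin{proof}
Enlarging $C$, we may assume that $C\in\F(A)$. Pick $J$ satisfying \eqref{eq:folner} and $F\in\F(A)$ containing it. The largest extremal subspace $Z\subseteq F$ for the multiplication $C\otimes F\to CF$ satisfies \eqref{eq:folner} too, and it is a right coideal by Theorem \ref{th:extremal}. If $A=H$, take $C$ and $F$ to be subcoalgebras. Then Theorem \ref{th:extremal} for $H^{\cop}$ shows that $Z$ is also a left coideal.
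\end{proof}

Choosing one such coideal for each pair $(C,t)$, we obtain a \textbf{F{\o}lner net}: a net $(W_i)$ in $\F(A)$ such that, with $w_i:=\dim W_i$,
\begin{equation}\label{eq:net}
\dim CW_i=w_i+o(w_i)
\end{equation}
for every finite-dimensional subspace $C\subseteq A$ containing $1$.

For a $q\times p$ matrix $X$ over $A$, write
\[
r(X):=\{v\in A^p\mid Xv=0\}\qquad\text{and}\qquad l(X):=\{u\in A^q\mid uX=0\}.
\]

\begin{theorem}\label{th:rank}
Let $A$ be amenable and let $X$ be a $q\times p$ matrix over $A$. Then the four numbers
\begin{equation}\label{eq:four}
d(XA^p),\qquad d(A^qX),\qquad p-d(r(X)),\qquad q-d(l(X))
\end{equation}
coincide. Their common value $\rk X$ is positive if $X\neq0$, and for every F{\o}lner net
\begin{equation}\label{eq:limit}
\dim XW_i^p=(\rk X)\,w_i+o(w_i).
\end{equation}
\end{theorem}

\begin{proof}
Let $C\in\F(A)$ contain $1$ and the entries of $X$. We claim that
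\[
d(A^qX)\leq p-d(r(X))\leq\frac{\dim XW_i^p}{w_i}\leq d(XA^p)\,\frac{\dim CW_i}{w_i}.
\]
The first inequality is Theorem \ref{th:orth}. The second holds because the kernel of $X$ on $W_i^p$ is $r(X)\cap W_i^p$. The third holds because $XW_i^p\subseteq XA^p\cap(CW_i)^q$ and $CW_i\in\F(A)$. By \eqref{eq:net}, we deduce
\[
d(A^qX)\leq p-d(r(X))\leq d(XA^p).
\]
The same argument for the transpose of $X$ over $A^{\op}$ gives
\[
d(XA^p)\leq q-d(l(X))\leq d(A^qX).
\]
So the numbers \eqref{eq:four} agree, and the first chain of inequalities gives \eqref{eq:limit}. Finally, $d(XA^p)>0$ if $X\neq0$.
\end{proof}

\begin{corollary}\label{cor:regular}
Let $A$ be amenable and $c\in A$. Then $l(c)=0$ if and only if $\rk c=1$, if and only if $r(c)=0$.
\end{corollary}

\begin{remark}
Theorem \ref{th:rank} fails without amenability. In the group algebra of the free group on $g,h$, the row $X=(g-1,\ h-1)$ has $r(X)=0$. Thus $p-d(r(X))=2$, whereas $d(XA^p)\leq1$.
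\end{remark}

\section{Noetherian Hopf algebras and their quotient rings}\label{sec:noeth}

\emph{Until the end of the proof of Theorem \ref{th:coideal}, $A$ is a noetherian amenable right coideal subalgebra of a weakly finite Hopf algebra with bijective antipode.} We begin by extending the density to finitely generated modules.

\begin{proposition}\label{prop:length}
There is a function $\lambda_r$ from isomorphism classes of finitely generated right $A$-modules to non-negative real numbers which is additive on short exact sequences and satisfies $\lambda_r(N)=d(N)$ for every submodule $N\subseteq A^q$. There is a function $\lambda_l$ on finitely generated left modules with the same properties. For two-sided ideals $I\subseteq I'$ of $A$,
\begin{equation}\label{eq:symmetry}
\lambda_l(I'/I)=\lambda_r(I'/I).
\end{equation}
\end{proposition}

\begin{proof}
Fix a F{\o}lner net $(W_i)$. A right submodule $N\subseteq A^q$ has the form $XA^p$. If $C\in\F(A)$ contains $1$ and the entries of $X$, then $XW_i^p\subseteq N\cap(CW_i)^q$. By \eqref{eq:net} and \eqref{eq:limit}, it follows that $\dim(N\cap W_i^q)\geq d(N)w_i-o(w_i)$. Together with the definition of $d$, this gives
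\begin{equation}\label{eq:densitylimit}
\dim(N\cap W_i^q)=d(N)\,w_i+o(w_i).
\end{equation}

Let $M$ be a right module generated by a subspace $V$ of finite dimension $q$. A basis of $V$ identifies $M$ with some $A^q/N$, and $VW_i$ with $W_i^q/(N\cap W_i^q)$. So we may set
\[
\lambda_r(M):=\lim_i\frac{\dim VW_i}{w_i}=q-d(N).
\]
This does not depend on $V$. Indeed, any finite-dimensional $V'\subseteq M$ lies in $VC$ for some finite-dimensional $C$ containing $1$, and then $\dim V'W_i\leq\dim VW_i+o(w_i)$ by \eqref{eq:net}.

Now let $M'=N'/N$ be a submodule of $M$. Write $N'=X'A^{p'}$ and let $C\in\F(A)$ contain $1$ and the entries of $X'$. The classes of the columns of $X'$ span a generating subspace $V'$ of $M'$, and
\[
V'W_i\cong X'W_i^{p'}\big/\big(N\cap X'W_i^{p'}\big).
\]
By \eqref{eq:net}, \eqref{eq:limit} and \eqref{eq:densitylimit}, $X'W_i^{p'}$ has codimension $o(w_i)$ in $N'\cap(CW_i)^q$. Therefore $N\cap X'W_i^{p'}$ has codimension $o(w_i)$ in $N\cap(CW_i)^q$, and so it has dimension $d(N)w_i+o(w_i)$. We conclude that
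\[
\lambda_r(M')=d(N')-d(N)=\lambda_r(M)-\lambda_r(M/M').
\]
This proves additivity and, for $N=0$, that $\lambda_r(N')=d(N')$. The function $\lambda_l$ is obtained from $A^{\op}$. Both sides of \eqref{eq:symmetry} are equal to $d(I')-d(I)$.
\end{proof}

By additivity, the cokernel of an injective endomorphism of a finitely generated right module has $\lambda_r=0$. We will use this twice below.

The following fact is standard; we include its short proof.

\begin{lemma}\label{lem:series}
There are ideals $0=I_0\subset I_1\subset\dots\subset I_n=A$ and prime ideals $P_1,\dots,P_n$ such that each $I_j/I_{j-1}$ is a torsion-free right $A/P_j$-module.
\end{lemma}

\begin{proof}
By the ascending chain condition, it suffices to find one non-zero sub-bimodule of this kind in $A/I$ for each proper ideal $I$. Choose a non-zero sub-bimodule $B$ whose right annihilator $P$ is as large as possible. Then $P$ is prime. By Goldie's theorem, the elements of $B$ killed on the right by some regular element of $A/P$ form a sub-bimodule $T$. Since $T$ is finitely generated on the left, a single regular element of $A/P$ kills all of it. The choice of $P$ forces $T=0$.
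\end{proof}

Recall Small's theorem (cf. \cite[Chapter 11]{GW}): a noetherian ring has an artinian classical quotient ring, on both sides, provided that every element which is regular modulo the prime radical is regular.

\begin{proposition}\label{prop:artinian}
The algebra $A$ has an artinian classical quotient ring $Q$.
\end{proposition}

\begin{proof}
First, $\lambda_r(A/P)=0$ for every non-minimal prime $P$. Indeed, let $P_0\subsetneq P$ be prime. By Goldie's theorem, $P$ contains an element $a$ that is regular modulo $P_0$. Then $A/P$ is a quotient of the cokernel of left multiplication by $a$ on $A/P_0$, and this map is injective.

Let $c$ be regular modulo the prime radical, hence modulo every minimal prime. With the notation of Lemma \ref{lem:series}, put
\[
B_j:=I_j/I_{j-1}\qquad\text{and}\qquad K_j:=\{b\in B_j\mid bc=0\}.
\]
Each $K_j$ is a left $A$-module. If $P_j$ is minimal, then $K_j=0$. If it is not, then $\lambda_r(B_j)=0$ by the previous paragraph, and $\lambda_l(K_j)\leq\lambda_l(B_j)=0$ by \eqref{eq:symmetry}. The left ideal $l(c)$ is filtered by the $l(c)\cap I_j$, with factors embedding in the $K_j$. Thus $d(l(c))=0$, that is, $l(c)=0$. By Corollary \ref{cor:regular}, $c$ is regular, and Small's theorem applies.
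\end{proof}

Next we transfer $\lambda_r$ to $Q$. For a finitely generated right $Q$-module $V$, choose a finitely generated $A$-submodule $M$ with $MQ=V$ and put $\Lambda_r(V):=\lambda_r(M)$. If $M\subseteq M'$ are two choices, then $M'/M$ is a quotient of a finite direct sum of modules $A/cA$ with $c$ regular, so $\lambda_r(M'/M)=0$. Any two choices are contained in their sum, and hence $\Lambda_r$ is well defined. It is additive: for a $Q$-submodule $V'\subseteq V$, one can use $M\cap V'$ for $V'$ and $M/(M\cap V')$ for $V/V'$. We define $\Lambda_l$ in the same way. For a right ideal $J$ and a left ideal $J'$ of $Q$ we have
\begin{equation}\label{eq:Lambda}
\Lambda_r(J)=d(J\cap A)\qquad\text{and}\qquad\Lambda_l(J')=d(J'\cap A).
\end{equation}
In particular, these functions are positive on non-zero one-sided ideals, and they agree on every quotient of two-sided ideals of $Q$.

\begin{lemma}\label{lem:positive}
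The functions $\Lambda_r$ and $\Lambda_l$ are positive on all non-zero finitely generated $Q$-modules.
\end{lemma}

\begin{proof}
Let $\overline{Q}$ be the quotient of $Q$ by its radical. On each simple factor of $\overline{Q}$ the values of $\Lambda_r$ and $\Lambda_l$ agree. Let $\overline{e}$ be the sum of the identities of those factors on which they vanish. A simple $Q$-module, on either side, has value zero exactly when $\overline{e}$ acts on it as the identity. We have to prove that $\overline{e}=0$. Lift it to an idempotent $e\in Q$.

Let $B$ be a composition factor of $Q$ as a bimodule over itself. It is a simple $\overline{Q}$-bimodule, so on each side the central idempotent $\overline{e}$ acts as zero or as the identity. Moreover,
\[
\overline{e}B=B\iff\Lambda_l(B)=0\iff\Lambda_r(B)=0\iff B\overline{e}=B.
\]
Hence $eB(1-e)=0$ for every such $B$, and so $eQ(1-e)=0$. This means that $e$ acts as the identity on the right module $eQ$, whence $\Lambda_r(eQ)=0$. By \eqref{eq:Lambda}, $e=0$.
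\end{proof}

\begin{theorem}\label{th:coideal}
Let $H$ be a weakly finite Hopf algebra with bijective antipode. Every noetherian amenable right coideal subalgebra $A$ of $H$ has a quasi-Frobenius classical quotient ring.
\end{theorem}

\begin{proof}
Let $Q$ be as in Proposition \ref{prop:artinian}, and denote annihilators in $Q$ by $l_Q$ and $r_Q$. Given a right ideal $J$ of $Q$, write $J\cap A=XA^p$ for a row $X$. Then $J=XQ^p$, so that $l_Q(J)\cap A=l(X)$. From \eqref{eq:Lambda} and Theorem \ref{th:rank} we get
\[
\Lambda_l(l_Q(J))=d(l(X))=1-d(XA^p)=1-\Lambda_r(J).
\]
Symmetrically, $\Lambda_r(r_Q(J'))=1-\Lambda_l(J')$ for every left ideal $J'$. It follows that $\Lambda_r$ vanishes on $r_Q(l_Q(J))/J$. By Lemma \ref{lem:positive}, $r_Q(l_Q(J))=J$, and likewise $l_Q(r_Q(J'))=J'$. An artinian ring with these double annihilator properties is quasi-Frobenius (\cite[Theorem 15.1]{Lam}).
\end{proof}

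\begin{theorem}\label{th:main}
Let $H$ be a Hopf algebra over a field which is left or right noetherian and left or right amenable. Then $H$ has a quasi-Frobenius classical quotient ring. In particular, this holds for every left or right noetherian Hopf algebra of finite Gelfand-Kirillov dimension.
\end{theorem}

\begin{proof}
By \cite[Theorem 6.1]{Sc}, a Hopf algebra that is noetherian on one side has bijective antipode. Hence $H\cong H^{\op}$ as algebras, and $H$ is noetherian and amenable on both sides. Being noetherian, it is weakly finite. Apply Theorem \ref{th:coideal} with $A=H$.
\end{proof}

\begin{remark}
Let $H$ be finite-dimensional. The constant net $W_i=H$ is a F{\o}lner net, so $d(N)=\dim N/\dim H$ for one-sided ideals $N$. If the entries of a row $X$ span $H^+$, then $l(X)$ is the space of right integrals, and Theorem \ref{th:rank} says that it is one-dimensional. Thus the equality of the numbers \eqref{eq:four} takes over the role of the existence and uniqueness of integrals in \cite{LS}. Similarly, Theorem \ref{th:coideal} recovers the self-injectivity of finite-dimensional coideal subalgebras proved in \cite{Sk1}, in the case of bijective antipode.
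\end{remark}

\subsection{The scope of the amenability hypothesis}\label{ss:scope}

Amenability is not limited to subexponential growth. The group algebra of an amenable group is amenable, and a group whose group algebra is noetherian is amenable (see \cite{KrL}, which builds on \cite{Ba2}). For general algebras we have the following consequence of Theorem \ref{th:hall}.

\begin{proposition}
Let $A$ be a non-zero algebra such that $A\otimes\mathcal{D}$ is right noetherian. Then $A$ is left amenable.
\end{proposition}

\begin{proof}
Suppose that \eqref{eq:folner} has no solution for some $(C,t)$. After replacing $C$ by a power, $\dim CJ\geq2\dim J$ for every finite-dimensional subspace $J$. Let $c_1,\dots,c_n$ be a basis of $C$ and consider the $2n$ maps $J\oplus J\to CJ$ sending $(u,v)$ to $c_iu$ or to $c_iv$. If $L\subseteq J\oplus J$ and $L_0$ is the span of its coordinates, the images of $L$ span $CL_0$, and $\dim CL_0\geq2\dim L_0\geq\dim L$. By Theorem \ref{th:hall}(2), applied to every $J$, the map
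\[
(A\otimes\mathcal{D})^{\oplus2}\longrightarrow A\otimes\mathcal{D},\qquad(u,v)\longmapsto\sum_{i=1}^n\big((c_i\otimes x_i)u+(c_i\otimes x_{n+i})v\big)
\]
is an injective homomorphism of right modules. This is impossible over a non-zero right noetherian ring.
\end{proof}

\begin{corollary}
If $H$ is a Hopf algebra such that $H\otimes D$ is right noetherian for every division algebra $D$ over $\K$, then $H$ has a quasi-Frobenius classical quotient ring.
\end{corollary}

\begin{remark}
A noetherian Hopf algebra without a quasi-Frobenius classical quotient ring would therefore contain a finitely generated subalgebra of exponential growth, and it would cease to be noetherian over the free skew field. By \cite[Theorem 5.5]{Sk2}, it would also fail to be residually finite-dimensional.
\end{remark}

We end with a familiar example. It shows that Theorem \ref{th:main} applies beyond the residually finite-dimensional case, and that Corollary \ref{cor:DS} is sharp.

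\begin{example}\label{ex:weyl}
Let $\K=\mathbb{C}$ and let $H$ be generated by $x$, $y$ and a central element $g$, with relations
\[
g^3=1,\qquad xy-yx=1-g^2.
\]
It is a Hopf algebra with $g$ group-like, $\Delta(x)=x\otimes1+g\otimes x$ and $\Delta(y)=y\otimes1+g\otimes y$. The primitive idempotents $e_0,e_1,e_2$ of $\K\langle g\rangle$ split $H$ into a product of a polynomial algebra in two variables and two copies of the first Weyl algebra. Hence $H$ is noetherian of GK dimension two, and every finite-dimensional module is killed by two of the three factors.

Each $e_j$ generates the three-dimensional right coideal $\K\langle g\rangle$. So Corollary \ref{cor:DS} gives $3\dim(e_jF)\geq\dim F$ for all $F\in\F(H)$, with equality for $F=\K\langle g\rangle$. By \eqref{eq:limit}, $\rk e_j\geq1/3$. The three ranks add up to $1$ by Proposition \ref{prop:length}, so each factor of $H$ has density exactly $1/3$.
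\end{example}

\end{document}
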